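# Short proofs of Kihara's theorems on metric truth-table degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kihara characterized the truth-table degree structure of a Polish space by first-level Borel isomorphism, and the topological dimension of a truth-table degree by compressibility. We prove both theorems from first principles, without quoting the Jayne–Rogers theorem or any embedding theorem of dimension theory. The second proof gives a sharper bound, attained by a single compressor. We also give a short proof of Kihara's third main result, on embedding upper semilattices.

## 1. Introduction

For points of computable Polish spaces, $y\le_{tt}x$ means that a computable map with $\Pi^0_1$ domain sends $x$ to $y$. This notion is due to McNicholl and Rute; see [7, §1.3]. Let $\mathcal D(X)$ be the set of $tt$-degrees of points of $X$. Let $\mathcal D^\alpha(X)$ be its relativization to an oracle $\alpha$ that computes a presentation of $X$.

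Kihara [7] announces three main results, his Theorems 2.3, 4.27 and 5.14. They appear below as Theorems A, B and C.

A *first-level Borel isomorphism* is a bijection that preserves $F_\sigma$ sets in both directions.

**Theorem A.** For Polish spaces $X$ and $Y$ the following are equivalent.

- (a) $\omega\times X$ and $\omega\times Y$ are first-level Borel isomorphic.
- (b) $\mathcal D^\alpha(X)=\mathcal D^\alpha(Y)$ for some oracle $\alpha$.

A *compressor* $M$ is a computable bijection between two decidable sets of binary strings. Coding rational points by strings, put
$$C_{M,r}(y)=\min\{|M(q)| : q\in\mathbb Q^d\cap\operatorname{dom}M,\ \|y-q\|<2^{-r}\}\qquad(y\in\mathbb R^d).$$
We use the maximum norm; changing the norm only shifts $r$ by a constant. We write $\dim$ for covering dimension.

**Theorem B.** Let $x$ be a point of a computable compactum, such as $[0,1]^\omega$, and let $n\in\omega$. The following are equivalent.

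1. $x$ is $tt$-equivalent to a point of a computable compactum of dimension at most $n$.
2. Some $y\equiv_{tt}x$ lies in a $\Pi^0_1$ set of Hausdorff dimension $<n+1$.
3. Some $y\equiv_{tt}x$ lies, for every $\varepsilon>0$, in a $\Pi^0_1$ set of Hausdorff dimension $<n+\varepsilon$.
4. Some $y\equiv_{tt}x$ in a Euclidean space has, for every $\varepsilon>0$, a compressor $M$ with $\limsup_r C_{M,r}(y)/r<n+\varepsilon$.
5. Some $y\equiv_{tt}x$ in $[0,1]^{2n+1}$ satisfies $C_{M_n,r}(y)\le nr+O(\log r)$.

In (5), the compressor $M_n$ and the implied constant depend only on $n$. This clause is not in [7].

For a Turing degree $\mathbf d$, let $\mathcal D_{\mathbf d}(X)$ be the set of $tt$-degrees of those points of $X$ that have Turing degree $\mathbf d$.

**Theorem C.** Let $n\ge1$ and let $\mathbf d$ be a hyperimmune total Turing degree. Every countable upper semilattice embeds, with joins going to unions, in
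$$\{\mathcal D_{\mathbf d}(S): S\text{ is an $n$-dimensional computable continuum}\}.$$

### Previous proofs, and what is new

I know of no proofs of these theorems other than Kihara's, although some of their ingredients have been reproved.

**Theorem A.** Kihara builds on the Turing-degree analogue of Kihara and Pauly [9]. He quotes the Jayne–Rogers theorem [5], constructs piecewise embeddings in both directions, and runs a Cantor–Schröder–Bernstein argument for $\mathbf\Delta^0_2$-maps. Later proofs and extensions of the Jayne–Rogers theorem are in [1, 6, 11, 13]. Those in [6, 11] use an induction in which each choice must preserve an irreducibility condition at all earlier nodes.

We replace the embeddings and the Cantor–Schröder–Bernstein argument by one counting bijection. We also prove the required case of Jayne–Rogers. As in [11], the contradiction comes from a countable set without isolated points whose image is discrete. For an injection between Polish spaces, the branches of its construction turn out not to interact, so no bookkeeping is needed.

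**Theorem B.** Kihara effectivizes shrinkings of covers, general position and nerve maps in order to embed into a Nöbeling space. His later treatment of that step [8] also uses nerve maps. He then embeds a second time, into a Menger compactum, and quotes Luukkainen's computation of its Assouad dimension [10].

We use a single embedding, obtained from an explicit rounding formula, and then count binary digits. All the effectivity in the construction lies in one exhaustive search. The idea of staggered thresholds, which make each point good in $n+1$ of $2n+1$ coordinates, goes back to Kolmogorov and Ostrand [14]; see [12] for a recent account. Our target space is a variant of the Menger compacta in [7, 10].

**Theorem C.** Kihara uses iterated condensation of singularities, non-embedding lemmas of Chatyrko and Pol [2], and special metrics to control dimension. His construction requires $n>1$. We keep condensation of singularities, but define the space by one formula and verify its properties directly for all $n\ge1$.

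Sections 3, 4 and 5 are independent of one another.

## 2. Conventions

A compact metric space has $\dim\le n$ iff it has finite open covers of arbitrarily small mesh with each point in at most $n+1$ members. Closed covers serve equally well. Indeed, by compactness, a finite closed cover can be enlarged slightly to an open one without creating new intersections.

A *computable compactum* is a computably compact computable metric space. We use computable compactness in its usual form:

**(E)** Universal quantification over a $\Pi^0_1$ subset of a computable compactum preserves semidecidability, uniformly.

A *computable homeomorphism* is computable in both directions. The following observation is Kihara's Lemma 2.1. It relativizes to any oracle.

**Lemma 1.** $x\equiv_{tt}y$ iff a computable homeomorphism between $\Pi^0_1$ sets sends $x$ to $y$.

*Proof.* Let $f(x)=y$ and $g(y)=x$, where $f,g$ are computable with $\Pi^0_1$ domains $P,Q$. The sets
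$$\{u\in P: f(u)\in Q,\ g(f(u))=u\}\quad\text{and}\quad\{v\in Q: g(v)\in P,\ f(g(v))=v\}$$
are $\Pi^0_1$ and contain $x$ and $y$ respectively. The maps $f$ and $g$ restrict to mutually inverse maps between them. The converse is immediate. ∎

## 3. Proof of Theorem A

**Lemma 2.** Let $f:X\to Y$ be an injection between Polish spaces under which preimages of $F_\sigma$ sets are $F_\sigma$. Then $X$ is covered by countably many closed sets on each of which the restriction of $f$ is continuous.

*Proof.* We first show that if $X\neq\emptyset$, then $f$ is continuous on some nonempty open set. Suppose not.

The set $C$ of continuity points of $f$ is dense. Indeed, its complement is the union, over $V$ in a countable base, of the sets $f^{-1}(V)\setminus\operatorname{int}f^{-1}(V)$. These are $F_\sigma$ with empty interior, hence meagre.

Every nonempty open $U$ contains a point $x$ and points $c_k\in C$ such that $c_k\to x$ while $f(c_k)$ stays bounded away from $f(x)$. Otherwise $f(x)=\lim_{c\to x,\,c\in C}f(c)$ for all $x\in U$. Then $\operatorname{diam}f(G)=\operatorname{diam}f(G\cap C)$ for all open $G\subseteq U$. This tends to $0$ as $G$ shrinks to a point of $U$, so $f$ would be continuous on $U$.

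Given a nonempty open $U$ and an open $V\supseteq f(U)$, take such $x$ and $c_k$. By injectivity there are infinitely many distinct values $f(c_k)$. After passing to a subsequence, the points $f(x),f(c_0),f(c_1),\dots$ are distinct and form a discrete subspace. Give them pairwise disjoint open neighbourhoods $W,V_0,V_1,\ldots\subseteq V$. Since $c_k\in C$, there is an open $U_k\ni c_k$ of diameter $<2^{-k}$ with $f(U_k)\subseteq V_k$.

Start with $(U,V)=(X,Y)$, repeat this step on each pair $(U_k,V_k)$, and so on. We obtain points $x_s$ for $s\in\omega^{<\omega}$ with $x_{s^\frown k}\to x_s$, and pairwise disjoint open sets $W_s\ni f(x_s)$. So $D=\{x_s:s\in\omega^{<\omega}\}$ is countable and has no isolated points. Its image is discrete, hence open in its closure, hence $G_\delta$. Therefore $D=f^{-1}(f(D))$ is $G_\delta$. This makes $D$ both meagre and comeagre in $\overline D$, a contradiction.

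Now let $O$ be the union of all open sets that can be covered as in the lemma. By second countability, $O$ itself can be so covered. Suppose $F=X\setminus O$ is nonempty. Applying the above to $f|F$ gives an open $U$ meeting $F$ such that $f|(U\cap F)$ is continuous. Since $U\cap F$ is $F_\sigma$, we get $U\subseteq O$, which is absurd. ∎

*Proof of Theorem A.* We show that (a) and (b) are both equivalent to:

- (c) There are closed covers $(P_i)_{i\in\omega}$ of $X$ and $(Q_i)_{i\in\omega}$ of $Y$ with $P_i$ homeomorphic to $Q_i$ for every $i$.

(b)⇒(c). There are only countably many $\alpha$-computable homeomorphisms between $\Pi^0_1(\alpha)$ subsets of $X$ and $Y$. By Lemma 1, their domains cover $X$ and their ranges cover $Y$.

(c)⇒(b). Let $\alpha$ code both spaces, the closed sets, the homeomorphisms and their inverses.

(a)⇒(c). Let $h$ be the isomorphism. Lemma 2 gives countable closed covers $(A_i)$ of $\omega\times X$ and $(B_j)$ of $\omega\times Y$ with all $h|A_i$ and $h^{-1}|B_j$ continuous. We may assume that each member lies in a single copy of $X$ or $Y$. The sets $A_i\cap h^{-1}(B_j)$ and $h(A_i)\cap B_j$ are closed, and $h$ is a homeomorphism between them. Their projections to $X$ and $Y$ give (c).

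(c)⇒(a). List each pair $(P_i,Q_i)$ infinitely often. The topological sums $\bigsqcup_iP_i$ and $\bigsqcup_iQ_i$ are homeomorphic. By symmetry, it suffices to show that
$$\rho:\bigsqcup_iP_i\to\omega\times X,\qquad \rho(i,x)=\bigl(\#\{j<i:x\in P_j\},\,x\bigr)$$
is a first-level Borel isomorphism.

It is a bijection because each $x$ lies in $P_i$ for infinitely many $i$. Let $P_{ik}$ be the set of points of $P_i$ that lie in $P_j$ for exactly $k$ indices $j<i$. This is a finite Boolean combination of closed sets, so it is $F_\sigma$. The sets $\{i\}\times P_{ik}$ partition the domain, and $\rho$ maps each homeomorphically onto $\{k\}\times P_{ik}$. Hence $\rho$ and $\rho^{-1}$ preserve $F_\sigma$ sets. ∎

## 4. Proof of Theorem B

Put $m=2n+1$ and $\theta(t)=\min(1,\max(0,t))$.

### 4.1 A compressible compactum

Consider binary arrays with $m$ rows and with columns numbered $1,2,3,\dots$. Call an array *admissible* if, for every $k\ge0$, at least $n+1$ of its rows are constant on the block of columns
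$$I_k=\{4^k,\dots,4^{k+1}-3\}.$$
Reading the rows as binary expansions, the admissible arrays give a compact set $K_n\subseteq[0,1]^m$.

Let $D_r\subseteq K_n$ be the set of points given by admissible arrays whose rows are all constant from column $r$ on. These are finite sets of dyadic points, computable from $r$, and $D_r\subseteq D_{r+1}$. Overwriting all later columns with column $r$ preserves admissibility, so every point of $K_n$ is within $2^{-r}$ of $D_r$. Thus $K_n$ is a computable compactum and a $\Pi^0_1$ subset of $\mathbb R^m$.

At most $1+\log_4r$ blocks meet the first $r$ columns. For each of them there are at most $3^m$ ways to choose $n+1$ constant rows and their values, and $4^m$ ways to fill the two columns after the block. At most $nr$ digits then remain to be chosen. Hence
$$\log_2|D_r|\le nr+O(\log r).\tag{4.1}$$
In particular, $K_n$ has Hausdorff dimension at most $n$.

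List $\bigcup_rD_r$ without repetition, first $D_1$, then $D_2\setminus D_1$, and so on. Let $M_n$ send the $i$-th point to the $i$-th binary string in length-lexicographic order. Its range is decidable. So is its domain, because a point of $2^{-s}\mathbb Z^m$ belongs to it iff it belongs to $D_{s+1}$. Thus $M_n$ is a compressor, and
$$C_{M_n,r}(y)\le\log_2|D_{r+1}|\le nr+O(\log r)\qquad\text{for all }y\in K_n.\tag{4.2}$$

### 4.2 Embedding by rounding

**Lemma 3.** Let $P$ be a compact metric space with $\dim P\le n$, and let $A,B\subseteq P$ be disjoint closed sets. Let $f:P\to[0,1]^m$ be continuous, and let $1/\delta$ be a positive integer. Then there is a continuous $g:P\to[0,1]^m$ such that, for every $x\in P$:

- $\|g(x)-f(x)\|<2\delta$;
- at least $n+1$ coordinates of $g(x)$ are multiples of $\delta$, even multiples if $x\in A$ and odd multiples if $x\in B$.

*Proof.* Take a finite cover by nonempty open sets $U_i$, with each point in at most $n+1$ of them. Take it so fine that $\operatorname{diam}f(U_i)<\delta$ and no $U_i$ meets both $A$ and $B$.

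Round a point of $f(U_i)$ to a point $v_i\in[0,1]^m$ whose coordinates $v_{ij}$ are even multiples of $\delta$ if $U_i$ meets $A$, and odd multiples otherwise. This moves each coordinate by at most $\delta$, so $\|v_i-f(x)\|<2\delta$ for $x\in U_i$.

Choose continuous $\varphi_i\ge0$ that are positive exactly on $U_i$. Multiplying them all by $m/\max_i\varphi_i$, we may assume that $\max_i\varphi_i=m$ everywhere. Define
$$g_j(x)=\max_i\ v_{ij}\,\theta\bigl(\varphi_i(x)-j\bigr),\qquad j=0,\dots,m-1.$$

Fix $x$, and fix $i_0$ with $\varphi_{i_0}(x)=m$. Then
$$v_{i_0j}\le g_j(x)\le\max\{v_{ij}:x\in U_i\},$$
which gives the first assertion.

At most $n$ indices $i\ne i_0$ have $\varphi_i(x)>0$. So for at least $m-n=n+1$ values of $j$, the interval $(j,j+1)$ contains no $\varphi_i(x)$. For such $j$, every factor $\theta(\varphi_i(x)-j)$ is $0$ or $1$, and the factor for $i_0$ is $1$. Hence $g_j(x)=v_{ij}$ for some $i$ with $x\in U_i$. This gives the second assertion. ∎

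**Proposition 4.** Let $P$ be a $\Pi^0_1$ subset of a computable compactum $X$, with $\dim P\le n$. Then there is a computable homeomorphism of $P$ onto a $\Pi^0_1$ subset of $K_n$.

*Proof.* Let $(a_i)$ be the dense sequence of $X$. Effectively enumerate as $(A_k,B_k)$ all pairs
$$\{x\in P:d(x,a_i)\le2^{-j}\},\qquad\{x\in P:d(x,a_i)\ge2^{1-j}\}.$$
For distinct $x,x'\in P$ there is a $k$ with $x\in A_k$ and $x'\in B_k$.

Put $\delta_k=2^{1-4^k}$, so that $\delta_{k+1}\le\delta_k/8$. Call $h:P\to[0,1]^m$ *$(k,\eta)$-good* if, for every $x\in P$, at least $n+1$ coordinates of $h(x)$ are at distance $<\eta$ from multiples of $\delta_k$. The multiples are required to be even if $x\in A_k$ and odd if $x\in B_k$.

List the maps $P\to[0,1]^m$ whose coordinates have the form $\theta\circ p$, with $p$ a rational polynomial in the functions $d(\cdot,a_i)$. They are uniformly computable, and they are dense by the Stone–Weierstrass theorem.

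Let $f_0=0$. Given $f_k$, search the list for a map $f_{k+1}$ such that
$$\|f_{k+1}-f_k\|<2\delta_k\text{ on }P,\qquad f_{k+1}\text{ is }(k,\delta_{k+1})\text{-good}.$$
Both conditions are semidecidable by (E). Both hold for every sufficiently close approximation to the map that Lemma 3 gives for $f_k,A_k,B_k,\delta_k$. So the search halts.

The limit $f=\lim_kf_k$ satisfies $\|f-f_{k+1}\|\le2\sum_{i>k}\delta_i<3\delta_{k+1}$. Hence $f$ is computable on $P$, and it is $(k,4\delta_{k+1})$-good for every $k$.

*The image lies in $K_n$.* In a binary expansion, the digits before $I_k$ contribute a multiple of $\delta_k$, and the rest contribute some $\tau\in[0,\delta_k]$. Each place in $I_k$ has weight at least $4\delta_{k+1}$. If both digits occur in $I_k$, then $4\delta_{k+1}\le\tau\le\delta_k-4\delta_{k+1}$. Goodness excludes this for at least $n+1$ coordinates of $f(x)$.

*The map is injective.* Let $x\in A_k$ and $x'\in B_k$. The two sets of $n+1$ coordinates given by goodness have a common member $j$, since $m=2n+1$. Then $f_j(x)$ is near an even multiple of $\delta_k$ and $f_j(x')$ is near an odd one, so
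$$|f_j(x)-f_j(x')|>\delta_k-8\delta_{k+1}\ge0.$$

Finally, for $U$ empty or a rational open ball, (E) lets us semidecide whether $y\notin f(P\setminus U)$. The first case shows that $f(P)$ is $\Pi^0_1$. The second semidecides $f^{-1}(y)\in U$ for $y\in f(P)$, so $f^{-1}$ is computable. ∎

### 4.3 The equivalences

We need Szpilrajn's inequality [15] for compact spaces, and include a proof.

**Lemma 5.** A compact metric space $E$ of Hausdorff dimension $<n+1$ has $\dim E\le n$.

*Proof.* Cover $E$ by balls of radius $\varepsilon$ with centres $b_1,\dots,b_N$. For each set $I$ of $n+1$ indices, the Lipschitz map $z\mapsto(d(z,b_i))_{i\in I}$ sends $E$ onto a null subset of $\mathbb R^{n+1}$. So for almost every $t\in(\varepsilon,2\varepsilon)^N$, no point of $E$ satisfies $n+1$ of the equations $d(z,b_i)=t_i$. Fix such a $t$. The closed sets
$$F_i=\{z\in E:d(z,b_i)\le t_i,\text{ and }d(z,b_j)\ge t_j\text{ for all }j<i\}$$
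cover $E$ and have diameter at most $4\varepsilon$. A point of $F_j\cap F_i$ with $j<i$ satisfies the $j$-th equation. So no point lies in $n+2$ of these sets. ∎

*Proof of Theorem B.* Consider the further condition

- (0) $x$ is $tt$-equivalent to a point of $K_n$.

(0) implies (1) by (4.1) and Lemma 5. It implies (5) by (4.2). Clearly (5) implies (4).

(4)⇒(3). Suppose that $C_{M,r}(y)\le sr$ for all $r\ge r_0$, with $s$ rational. Fewer than $2^{sr+1}$ rational points $q$ have $|M(q)|\le sr$. Their list is computable from $r$, since $M$ is injective with decidable range. Let $E_r$ be the union of the closed balls of radius $2^{-r}$ about these points. Then $\bigcap_{r\ge r_0}E_r$ is a $\Pi^0_1$ set of Hausdorff dimension at most $s$ that contains $y$.

Clearly (3) implies (2).

Finally, assume (1) or (2). Then some $y\equiv_{tt}x$ lies in a $\Pi^0_1$ set $E$ all of whose compact subsets have dimension at most $n$; for (2) this uses Lemma 5. Take a homeomorphism $h$ with $h(x)=y$ from Lemma 1. The set $P=h^{-1}(E)$ contains $x$ and is $\Pi^0_1$ in a computable compactum. It is compact and embeds in $E$, so $\dim P\le n$. Proposition 4 gives (0). ∎

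The introduction of [7] states a variant of (4) in which $y\in\mathbb R^{2n+1}$ may depend on $\varepsilon$. That variant follows from (5), and it implies (2) by the argument for (4)⇒(3). Since every Euclidean point lies in a computable cube, its equivalence with (1) holds for arbitrary $tt$-degrees. Also, $K_n$ contains an $n$-cube, so "at most $n$" in (1) may be replaced by "exactly $n$".

## 5. Proof of Theorem C

We use the following textbook facts.

- The $n$-sphere has dimension $n$ and does not embed in $\mathbb R^n$.
- A separable metric space that is a countable union of closed sets of dimension $\le n$ has dimension $\le n$ [4, Theorem III.2].
- Every hyperimmune degree contains a weakly 1-generic sequence, that is, a member of every dense c.e. open subset of $2^\omega$ (Kurtz; see [3, §2.24]).
- Every countable Boolean algebra embeds in the countable atomless one.

For $i\ge3$, let $N_i$ be a necklace of $i$ copies of the $n$-sphere, called *beads*. The beads are arranged in a cycle, and consecutive beads share one point, called a *joint*. The $i$ joints are distinct. The space $N_i$ is connected and has no cut point.

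**Lemma 6.** If $N_i$ embeds in $N_j$, then $i=j$.

*Proof.* It suffices to show that beads map onto beads. The $i$-cycle is then a subgraph of the $j$-cycle, which forces $i=j$.

If $n\ge2$, an embedded sphere stays connected when the joints are removed. So it lies in one bead. It fills that bead, since it does not embed in $\mathbb R^n$.

If $n=1$, an embedded circle either is a bead or contains all the joints. In the second case it meets every other embedded circle in at least two points. But distinct beads of $N_i$ share at most one point. ∎

**The continua.** Realize the $N_i$ as rational polyhedra, uniformly in $i$. Choose uniformly computable paths $\gamma_i:[0,\infty)\to N_i$ all of whose tails are dense in $N_i$. Put $J_i=(\frac1{i+1},\frac1i)$, and for rational $q\in J_i$ write $N_q=N_i$ and $\gamma_q=\gamma_i$.

For a nonempty computable set $A\subseteq\{3,4,\dots\}$, let $Q_A=\mathbb Q\cap\bigcup_{i\in A}J_i$ and
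$$S_A=\Bigl\{(t,z)\in[0,1]\times\prod_{q\in Q_A}N_q:\ z_q=\gamma_q\bigl(1/|t-q|\bigr)\text{ whenever }q\ne t\Bigr\}.$$

Let $\pi(t,z)=t$. Over $t\notin Q_A$, the fibre of $\pi$ is a single point $s(t)$, uniformly computable from $t$. Over $q\in Q_A$, the fibre is a copy of $N_q$. The tails of $\gamma_q$ are dense, and the coordinates other than $z_q$ are continuous in $t$ at $q$. Therefore:

$(*)$ If a set $T$ of irrationals is dense near $q\in Q_A$, then $\overline{s(T)}$ contains the fibre over $q$.

The set $S_A$ is $\Pi^0_1$ in a computable compactum. By $(*)$, the computable points $s(t)$ with $t\in(\mathbb Q+\sqrt2)\cap[0,1]$ are dense in it. So $S_A$ is a computable compactum. It is connected, because $\pi$ maps it onto $[0,1]$ with connected fibres.

Project $S_A$ onto $t$ and finitely many of the $z_q$. The image is a countable union of arcs and necklaces, so it has dimension at most $n$. Pulling back fine covers along these projections gives $\dim S_A\le n$. Since $S_A$ contains a necklace, $\dim S_A=n$.

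**Unions are preserved.** For $i\in A$, let $\mathcal E_i$ be the set of $tt$-degrees of points of $S_A$ over $J_i$. It does not depend on $A$. Indeed, over a closed rational subinterval of $J_i$, the coordinates $z_q$ with $q\notin J_i$ are computable from $t$ and can be dropped.

Over the $\Pi^0_1$ set $[0,1]\setminus\bigcup_{i\in A}J_i$, which contains $[\frac12,1]$, the map $\pi$ is a computable homeomorphism. Thus
$$\mathcal D(S_A)=\mathcal D([0,1])\cup\bigcup_{i\in A}\mathcal E_i.$$
Since $tt$-equivalent points have the same Turing degree, $A\mapsto\mathcal D_{\mathbf d}(S_A)$ preserves unions.

**The map is injective.** Let $i\in A\setminus B$. Read a weakly 1-generic sequence of degree $\mathbf d$ as a binary expansion, and rescale it into $J_i$. This gives an irrational $t$ that lies in every c.e. open set dense in $J_i$. The point $s(t)\in S_A$ has Turing degree $\mathbf d$.

Suppose that $s(t)$ is $tt$-equivalent to a point of $S_B$. By Lemma 1, some $\Pi^0_1$ set $P\subseteq S_A$ containing $s(t)$ embeds in $S_B$. Since $s$ is computable, there is a c.e. open set $U$ such that, for irrational $u\in[0,1]$, we have $u\in U$ iff $s(u)\notin P$. As $t\notin U$, the set $U$ misses an open subinterval of $J_i$. By $(*)$, $P$ contains a copy of $N_i$. Hence so does $S_B$.

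This copy projects onto an interval in $[0,1]$. If the interval were nondegenerate, the unique point over an irrational interior point would cut the copy. So the copy lies in one fibre, and $N_i$ embeds in $N_j$ for some $j\in B$. This contradicts Lemma 6.

**Conclusion.** Let $L$ be a countable upper semilattice. The map $a\mapsto\{b\in L:a\not\le b\}$ is injective and sends joins to unions. Its values generate a countable Boolean algebra. This algebra embeds in the algebra of periodic subsets of $\{4,5,\dots\}$, which is countable and atomless. Add the element $3$ to each resulting set and apply $A\mapsto\mathcal D_{\mathbf d}(S_A)$. This is the required embedding of $L$. ∎
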